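# The exact threshold for small-world effects in evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an asexual population, point mutations lead to neighboring genotypes, while rearrangements provide a few fixed long-range jumps. Bagnoli and Bezzi observed numerically that a sparse set of such jumps acts as if all mutations were equiprobable. We determine exactly when this holds for long genotypes, on an arbitrary bounded fitness landscape. The equilibrium mean fitness is asymptotically the larger of its mean-field value and the growth rate of the best closed cycle of jumps. We obtain its limiting law and the critical number $s_c$ of jumps per genotype. On smooth landscapes one jump per genotype is enough. On an uncorrelated random landscape, $s_c$ grows exponentially with the ratio of roughness to mutation rate. In both cases the mean-field equilibrium is of Kingman rather than Boltzmann type.

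## I. Introduction

The fate of an asexual population depends on which genotypes are fit and on which genotypes mutation can connect. Point mutations connect only neighbors. Rearrangements reach much further, but a given sequence admits very few of them, and the same ones are available in every generation. Genotypic space is therefore a small-world network [1] with quenched shortcuts.

Bagnoli and Bezzi [2] added such shortcuts to the quasispecies model [3]. From simulations with up to 12 loci, they concluded that a few shortcuts per genotype reproduce the mean-field model, in which all jumps are equally likely. They also argued that the equilibrium on a very smooth landscape is a Boltzmann distribution. Their threshold for the number of shortcuts was estimated by eye.

Without selection, the effect of random shortcuts on mixing is now well understood for graphs of bounded degree [4,5]. With selection, the mean-field model is a version of Kingman's house-of-cards model [6]. Localization on random landscapes [7] and quasispecies on random directed graphs [8] have also been studied. To our knowledge, none of these works decides whether quenched and mean-field mutations lead to the same equilibrium.

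The difficulty is that selection amplifies rare features of the network. A single short cycle of jumps through fit genotypes may outgrow the rest of the population. We show that such cycles are the only obstruction to the mean-field value of the mean fitness, and we compute how often they prevail.

We study the characteristic polynomial outside the bulk of the spectrum, following Bordenave, Chafaï and García-Zelada [9] and Coste [10]. Cycles are known to produce eigenvalues of sparse random digraphs [10,11], and the spectral edge of these graphs is studied in Ref. [12]. Those works concern matrices with independent entries. Here the sparse matrix is combined with point mutations and an arbitrary landscape. Moreover, the second-moment bound of Refs. [9,10] can fail at the mean-field eigenvalue. We replace it by a bound on moments of order slightly above one.

Section II defines the model. Section III treats spreading on a flat landscape. Section IV contains the main result, Theorem 2, and its consequences for the landscapes of Ref. [2]. Conclusions follow in Section V, and the spectral analysis is given in the Appendix.

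## II. The model

A genotype is a string $x\in\{0,1\}^L$. There are $N=2^L$ genotypes, with Hamming distance $d(x,y)$. The matrix entry $(x,y)$ refers to the transition $y\to x$.

Fix the probabilities $\mu_s,\mu_\ell\in(0,1)$ of short- and long-range mutation, and put
$$\alpha=1-\mu_s,\qquad \beta=1-\mu_\ell,\qquad u=1-\alpha\beta .$$
Point mutations are described by $M_s=\alpha I+\mu_sP$, where $P(x,y)=1/L$ if $d(x,y)=1$ and $P(x,y)=0$ otherwise.

Each genotype has *links* to $s\ge1$ distinct targets, chosen uniformly among the other genotypes. The choices of different genotypes are independent, and the sparseness $s$ is a fixed integer. Let $Q(x,y)=1/s$ if there is a link $y\to x$, and $Q(x,y)=0$ otherwise. The quenched and mean-field long-range matrices are
$$\hat M_\ell=\beta I+\mu_\ell Q,\qquad M_\ell=\beta I+\mu_\ell U,\qquad U=\mathbf 1\mathbf 1^{T}/N .$$
Our $M_\ell$ differs from that of Ref. [2] by $O(1/N)$ in norm.

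Selection is given by the diagonal matrix $A$ of reproduction rates $A(x)=e^{V(x)}$. The landscape $V$ is independent of the links and satisfies $|V|\le V_0$, with $V_0$ independent of $L$. Otherwise it is arbitrary. The main example [2] is
$$V(x)=\frac{\mathcal H}{L}\sum_i\sigma_i+\frac{\mathcal J}{L-1}\sum_i\sigma_i\sigma_{i+1}+\mathcal K\,\eta(x),\tag{1}$$
where $\sigma_i=2x_i-1$ and the $\eta(x)$ are independent and uniform on $[-1,1]$.

We need three matrices:
$$T=A\hat M_\ell M_s,\qquad \bar T=AM_\ell M_s,\qquad B=\beta AM_s .$$
The quenched population evolves by $p_{t+1}=Tp_t/\mathbf 1^TTp_t$, and the mean-field population $\bar p_t$ evolves in the same way under $\bar T$. The matrix $B$ describes a population in which long-range mutations are lethal.

The three matrices are primitive. Their Perron eigenvalues $\Lambda$, $\bar\Lambda$ and $\Lambda_0$ are the equilibrium mean fitnesses. The equilibrium distributions of the first two are $p=p_\infty$ and $\bar p=\bar p_\infty$.

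All limits are taken as $L\to\infty$. We assume that $\bar\Lambda\to\bar\lambda$, that $\Lambda_0\to\lambda_0$, and that $N^{-1}\sum_x\delta_{A(x)}$ converges weakly to a law $\nu$. Every sequence of landscapes has a subsequence with these properties. Let $a_*$ be the top of the support of $\nu$. Since $\Lambda_0\ge\alpha\beta\max A$, we have $\bar\lambda\ge\lambda_0\ge\alpha\beta a_*$.

Positive constants $c,C$ do not depend on $L$. We write $Y=O_P(b)$ if $Y/b$ is tight, and $Y=o_P(1)$ if $Y\to0$ in probability. "With high probability" means with probability tending to one.

## III. Spreading on a flat fitness landscape

Let $V=0$ and start the population from a single founder $x_0$. Its mean distance from the founder is $\rho(t)=\sum_xp_t(x)d(x,x_0)$.

The vector $f(x)=d(x,x_0)-L/2$ satisfies $Pf=(1-2/L)f$ and $Uf=0$. The mean-field distance is therefore, as in Ref. [2],
$$\bar\rho(t)=\frac L2\left[1-\beta^t\left(1-\frac{2\mu_s}{L}\right)^t\right].$$
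For quenched links, Ref. [2] compared the initial slopes numerically. In fact the whole curves agree.

**Theorem 1.** *For every $s\ge1$, $\ \sup_{t\ge0}|\rho(t)-\bar\rho(t)|=O_P(\sqrt L)$.*

The proof is in Appendix 4. The order $\sqrt L$ is optimal. At $t=1$, the founder's own links contribute $\alpha\mu_\ell/s$ times a sum of $s$ asymptotically independent Binomial$(L,1/2)$ distances. The links of its neighbors contribute fluctuations of order one. Hence $[\rho(1)-\bar\rho(1)]/\sqrt L$ is asymptotically Gaussian, with variance $\alpha^2\mu_\ell^2/(4s)$.

## IV. Equilibrium properties

### A. Mean-field long-range mutations

Write $B=A^{1/2}SA^{-1/2}$, where $S=\beta A^{1/2}M_sA^{1/2}$ is symmetric with norm $\Lambda_0$. For complex $\lambda$ with $|\lambda|>\Lambda_0$, the resolvent $R=(\lambda-B)^{-1}$ then satisfies $\|R\|\le C/(|\lambda|-\Lambda_0)$. Define
$$G_\lambda=\mu_\ell M_sRA=\mu_\ell\sum_{n\ge1}\beta^{n-1}\lambda^{-n}(M_sA)^n,\qquad g(\lambda)=\frac{\mathbf 1^TG_\lambda\mathbf 1}{N}.\tag{2}$$
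Since $T=B+\mu_\ell AQM_s$ and $\bar T=B+\mu_\ell AU$,
$$\frac{\det(\lambda-T)}{\det(\lambda-B)}=\det(I-G_\lambda Q),\qquad \frac{\det(\lambda-\bar T)}{\det(\lambda-B)}=1-g(\lambda).\tag{3}$$
We have $\bar\Lambda>\Lambda_0$, so the mean-field equilibrium is determined by
$$g(\bar\Lambda)=1,\qquad \bar p=\mu_\ell(\bar\Lambda-B)^{-1}A\mathbf 1/N .\tag{4}$$

By the spectral theorem for $S$, $g(\lambda)=\int m(dt)/(\lambda-t)$ for a positive measure $m$ on $[-\Lambda_0,\Lambda_0]$. Thus
$$1-g(\lambda)=(\lambda-\bar\Lambda)\int\frac{1}{\lambda-t}\,\frac{m(dt)}{\bar\Lambda-t}.$$
The measure $m(dt)/(\bar\Lambda-t)$ has mass one, and $\operatorname{Re}[\lambda/(\lambda-t)]\ge1/2$. Consequently
$$|1-g(\lambda)|\ge\frac{|\lambda-\bar\Lambda|}{2|\lambda|}\qquad(|\lambda|>\Lambda_0).\tag{5}$$

We call the model *condensed* if $\bar\lambda=\lambda_0$. It is not condensed when $\beta e^{2V_0}<1$, because $\bar\Lambda\ge e^{-V_0}$ and $\Lambda_0\le\beta e^{V_0}$. This includes the weak-selection regime of Ref. [2].

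### B. Small-world effects

Replacing $M_s$ by $\alpha I$ in Eq. (2) discards all lineages that contain a point mutation. What remains is the diagonal matrix $D_\lambda$ with entries $h_\lambda(A(x))$, where
$$h_\lambda(a)=\frac{\alpha\mu_\ell\,a}{\lambda-\alpha\beta a}.$$
Let $g_0(\lambda)=N^{-1}\sum_xh_\lambda(A(x))$. For real $\lambda>\Lambda_0$, the term $n=1$ of Eq. (2) shows that $g-g_0\ge\mu_s\mu_\ell e^{-V_0}/\lambda$. For $\lambda>\bar\lambda$ and large $L$ we also have $g<1$. Letting $L\to\infty$ and then $\lambda\downarrow\bar\lambda$ gives
$$\int h_{\bar\lambda}\,d\nu<1 .\tag{6}$$
This strict inequality comes from the point mutations, and it is where the two kinds of mutation cooperate.

Call $r$ *admissible* if $r>\lambda_0$ and $\int h_r\,d\nu<1$. The admissible numbers form an open half-line. By Eq. (6) it contains every $r>\bar\lambda$, and it contains $\bar\lambda$ itself if the model is not condensed.

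Give each directed cycle $\omega$ of links the weight
$$w_\lambda(\omega)=\prod_{x\in\omega}\frac{h_\lambda(A(x))}{s}.$$
Let $\lambda_\omega$ be the unique root of $w_\lambda(\omega)=1$ above $\alpha\beta\max_{x\in\omega}A(x)$. It is the growth rate of a population that loses every offspring that leaves the cycle or undergoes a point mutation. Put $\Gamma=\max_\omega\lambda_\omega$. Monotonicity of the Perron eigenvalue gives $\Lambda\ge\max(\Gamma,\Lambda_0)$.

**Theorem 2.** *For every landscape and every $s\ge1$:*

*(i) $\Lambda=\max(\bar\Lambda,\Gamma)+o_P(1)$.*

*(ii) $\Lambda$ converges in law. The limiting distribution function is zero below $\bar\lambda$. For $\lambda\ge\bar\lambda$ it equals*
$$F(\lambda)=\exp\left\{-\sum_{k\ge2}\frac{s^k}{k}\,\mathbb P\Big[\prod_{i=1}^kh_\lambda(a_i)>s^k\Big]\right\},\tag{7}$$
*where the $a_i$ are independent with law $\nu$. The atom $F(\bar\lambda)$ is positive.*

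*(iii) $\Lambda-\bar\Lambda\to0$ in probability if and only if*
$$s\ge s_c:=\frac{\alpha\mu_\ell\,a_*}{\bar\lambda-\alpha\beta a_*}\in(0,\infty].\tag{8}$$
*For $s<s_c$, the top of the support of the limiting law is $\alpha(\beta+\mu_\ell/s)\,a_*$.*

The proof is in Appendix 3. In the limit, sparseness never lowers the mean fitness, and it raises it by at most $\alpha\mu_\ell a_*/s$. Below $s_c$ the mean fitness is not self-averaging: it depends on the links however long the genotype is. Exponentially rare fitness peaks affect $s_c$ only through $\bar\lambda$.

If the model is not condensed and no cycle competes, the agreement extends to the whole trajectory and is exponentially accurate in $L$.

**Theorem 3.** *Suppose $\bar\lambda>\lambda_0$, and let $r<\bar\lambda$ be admissible. There is $\gamma>0$ with the following property. Let $f$ and $p_0=\bar p_0$ be independent of the links, with $|f|\le1$ and $p_0\le C/N$. Then, on the event $\{\Gamma\le r\}$,*
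$$|\Lambda-\bar\Lambda|+\sup_{0\le t\le\infty}\big|f^Tp_t-f^T\bar p_t\big|=O_P(2^{-\gamma L}).$$
*If $s>s_c$, one can choose $r$ so that $\mathbb P(\Gamma\le r)\to1$.*

The proof is in Appendix 4.

### C. Smooth landscapes

Suppose $\nu=\delta_1$. This covers Eq. (1) with $\mathcal K=0$, and also the single-peak landscape. Then, in Euclidean norm,
$$(\lambda-B)\mathbf 1=(\lambda-\beta)A\mathbf 1+o(\sqrt N).$$
Taking $\lambda=\beta$ shows that $\lambda_0\ge\beta$. For $\lambda>\lambda_0$ it gives $g(\lambda)\to\mu_\ell/(\lambda-\beta)$. Therefore
$$\bar\lambda=\max(1,\lambda_0),\qquad s_c\le\frac{\alpha\mu_\ell}{\mu_s+\alpha\mu_\ell}<1 .\tag{9}$$
A single link per genotype thus gives the mean-field mean fitness, however strong selection is.

With some regularity we also obtain the distribution of fitness, including in the condensed case.

**Theorem 4.** *Suppose that $\sum_xV(x)=0$ and that $|V(x)-V(y)|\le C/L$ for neighboring genotypes, as in Eq. (1) with $\mathcal K=0$. For every $s\ge1$, the law of $A(x)$ under $p$ converges weakly, in probability, to*
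$$\frac{\mu_\ell}{\bar\lambda-\beta}\,\delta_1+\frac{\bar\lambda-1}{\bar\lambda-\beta}\,\delta_{\bar\lambda/\beta}.\tag{10}$$
*The law of $A(x)$ under $\bar p$ has the same limit.*

The proof is in Appendix 5. The second term is a condensate of the kind found by Kingman [6]. A Boltzmann distribution at fixed temperature cannot produce it, since such a distribution has bounded density with respect to the uniform one.

### D. Rough landscapes

Take $\mathcal H=\mathcal J=0$ and $\mathcal K>0$ in Eq. (1). Then $\nu$ is the law of $e^{\mathcal K\eta}$, and $a_*=e^{\mathcal K}$. Limits involving $\eta$ hold in probability. We apply the preceding theorems along subsequences on which these limits hold almost surely.

For $\lambda>(1-u)e^{\mathcal K}$, define
$$\psi(x)=\frac{A(x)}{\lambda-(1-u)A(x)},\qquad \phi(\lambda)=\mathbb E\,\psi(x)=\frac{1}{2\mathcal K(1-u)}\ln\frac{\lambda-(1-u)e^{-\mathcal K}}{\lambda-(1-u)e^{\mathcal K}} .$$
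The function $\phi$ decreases from $\infty$ to $0$. Each entry of $P\psi$ averages $L$ independent variables, so $\mathbb E\|P\psi-\phi\mathbf 1\|_2^2\le CN/L$. Hence
$$(\lambda-B)\psi=(1-\beta\mu_s\phi)A\mathbf 1+o(\sqrt N).\tag{11}$$

Appendix 6 shows that $\lambda_0$ is the root of $\beta\mu_s\phi=1$. For $\lambda>\lambda_0$, Eq. (11) gives $g\to\mu_\ell\phi/(1-\beta\mu_s\phi)$. Since $\mu_\ell+\beta\mu_s=u$, the limit $\bar\lambda$ is the root of $u\phi=1$, and this root exceeds $\lambda_0$. Equations (4) and (11) then give $\|\bar p-u\psi/N\|_1\to0$, with $\psi$ evaluated at $\bar\lambda$.

Solving $u\phi=1$ and applying Theorems 2 and 3 yields the following.

**Theorem 5.** *On the rough landscape,*
$$\bar\lambda=(1-u)\left[e^{\mathcal K}+\frac{2\sinh\mathcal K}{e^{2\mathcal K(1-u)/u}-1}\right],\qquad 
s_c=\frac{\mu_\ell}{1-\mu_\ell}\;\frac{e^{2\mathcal K(1-u)/u}-1}{1-e^{-2\mathcal K}} .\tag{12}$$
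*For $s>s_c$, the law of $A(x)$ under $p$ converges weakly, in probability, to*
$$\frac{ua}{\bar\lambda-(1-u)a}\,\nu(da).\tag{13}$$

Equation (13) is Kingman's equilibrium [6] with total mutation probability $u$. The logarithm of its density with respect to $\nu$ is strictly convex in $V=\ln a$, so it is not a Boltzmann law at any temperature. To first order in $\mathcal K$ the density is $1+V/u$. This explains the effective temperature close to $\mu_s+\mu_\ell$ measured in Ref. [2].

The threshold depends strongly on the mutation rate. For $\mathcal K=0.1$, Eq. (12) gives $s_c\approx0.8$ when $\mu_s=\mu_\ell=0.1$, and $s_c\approx10^3$ when $\mu_s=\mu_\ell=0.01$.

## V. Conclusions

For long genotypes, quenched long-range mutations reproduce the mean-field mean fitness exactly when $s\ge s_c$. Below this threshold, a cycle of links sets a higher mean fitness with a probability given by Eq. (7). The small-world effect proposed in Ref. [2] therefore holds with one link per genotype on smooth landscapes. On rough landscapes it can require a number of links exponential in $\mathcal K/u$.

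These results concern infinite populations, fixed mutation probabilities, and exactly $s$ one-way links per genotype. We have not determined the equilibrium distribution when a cycle prevails, or for condensed landscapes other than those of Theorem 4. Theorem 2 gives the mean fitness in these cases too.

## Appendix: spectral properties of the quenched model

It is convenient to draw all $sN$ targets independently and uniformly, allowing loops and parallel links. The columns $q_y$ of $Q$ are then independent and identically distributed (i.i.d.), with mean $\mathbf 1/N$.

The model of Section II is this ensemble conditioned on having no loops or parallel links. That event has probability
$$\prod_{j=1}^s(1-j/N)^N\to e^{-s(s+1)/2}>0 .$$
All $O_P$ and $o_P$ estimates therefore carry over. We use independent targets throughout, except in the Poisson calculation of Appendix 3.

### 1. A moment bound for determinants

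Fix $1<\theta\le2$. For a random vector $\xi\in\mathbb C^N$, put $\kappa(\xi)=(\mathbb E\sum_x|\xi(x)|^\theta)^{1/\theta}$.

**Lemma 1.** *Let $(\xi_y,\xi'_y,\zeta_y)_{y\le N}$ be i.i.d. copies of a finitely valued triple $(\xi,\xi',\zeta)\in\mathbb C^N\times\mathbb C^N\times\mathbb C$. Let $X$ and $X'$ have columns $\xi_y-\mathbb E\xi$ and $\xi_y'-\mathbb E\xi'$, and let $\tilde\zeta_y=\zeta_y-\mathbb E\zeta$. Suppose $\kappa(\xi)\le1-2\epsilon$ with $\epsilon>0$. Then:*

*(a) $\|\det(I-X)\|_{L^\theta}\le(1-\kappa(\xi))^{-2}$.*

*(b) If $\kappa(\xi')\le\epsilon/2$, then $\|\det(I-X-X')-\det(I-X)\|_{L^\theta}\le2\epsilon^{-3}\kappa(\xi')$.*

*(c) For deterministic $b$, $\ \|\tilde\zeta^T\operatorname{adj}(I-X)\,b\|_{L^\theta}\le\epsilon^{-3}\|\zeta\|_{L^\theta}\|b\|_\theta$.*

*Proof.* Write $\det(I-X)=\sum_k(-1)^kc_k$, where $c_k=\sum_{|E|=k}\det X_{EE}$ is the sum of the principal minors of size $k$. We claim that
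$$\|c_k\|_{L^\theta}\le(k+1)\,\kappa(\xi)^k.\tag{A1}$$
We prove this for $\theta=1$ and $\theta=2$, and then interpolate. Both cases use $k!\sum_{|E|=k}\prod_{x\in E}t_x\le(\sum_xt_x)^k$ for $t_x\ge0$.

For $\theta=1$, expand $\det X_{EE}$ linearly in its columns $\xi_y-\mathbb E\xi$. Terms with two columns equal to $\mathbb E\xi$ vanish, which leaves $k+1$ determinants. By independence of the columns, each has mean modulus at most $k!\prod_{x\in E}\mathbb E|\xi(x)|$. Summing over $E$ gives Eq. (A1).

For $\theta=2$, minors with different index sets are orthogonal, because some centered column occurs in only one of them. Let $\Sigma$ be the covariance matrix of $\xi$. Expansion over permutations, followed by Hadamard's inequality, gives
$$\mathbb E|\det X_{EE}|^2=k!\det\Sigma_{EE}\le k!\prod_{x\in E}\mathbb E|\xi(x)|^2 .$$
Summing over $E$ again gives Eq. (A1).

For $1<\theta<2$ we use the three-lines argument of Riesz and Thorin. By homogeneity assume $\kappa(\xi)=1$. Let $\theta'$ be the conjugate exponent, and let $Y$ be a function of the columns with $\|Y\|_{L^{\theta'}}=1$. For $0\le\operatorname{Re}z\le1$ define
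$$\xi^z(x)=\frac{\xi(x)}{|\xi(x)|}\,|\xi(x)|^{\theta(1-z/2)},\qquad Y^z=\frac{Y}{|Y|}\,|Y|^{\theta'z/2},$$
with zeros left unchanged.

The function $\Phi(z)=\mathbb E[c_k(\xi^z)Y^z]$ is analytic and bounded in the strip. On $\operatorname{Re}z=0$ we have $\mathbb E\|\xi^z\|_1=1$ and $|Y^z|\le1$. On $\operatorname{Re}z=1$ we have $\mathbb E\|\xi^z\|_2^2=1$ and $\|Y^z\|_{L^2}=1$. The two cases above give $|\Phi|\le k+1$ on both lines, and hence in the strip. At $z=2/\theta'$ we have $\Phi=\mathbb E[c_kY]$. Duality proves Eq. (A1), and summing over $k$ proves (a).

For (b), apply (a) to $\xi+t\xi'$. The polynomial $t\mapsto\det(I-X-tX')$ has $L^\theta$ norm at most $\epsilon^{-2}$ on the circle $|t|=\epsilon/\kappa(\xi')$. By Cauchy's formula, its $j$th coefficient has norm at most $\epsilon^{-2}(\kappa(\xi')/\epsilon)^j$. Summing over $j\ge1$ gives (b).

For (c), take $\xi'=\zeta b$. The coefficient of $t$ is then $-\tilde\zeta^T\operatorname{adj}(I-X)b$, and the bound for $j=1$ applies. ∎

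### 2. Factorization of the characteristic polynomial

Define
$$X=G_\lambda(Q-U),\qquad \Delta(\lambda)=\det(I-X),\qquad \Pi(\lambda)=\prod_\omega\big(1-w_\lambda(\omega)\big),$$
where the product runs over all cycles of links.

**Lemma 2.** *For admissible $r$ there is $\gamma>0$ such that, uniformly in $|\lambda|\ge r$,*
$$\det(I-G_\lambda Q)=(1-g(\lambda))\,\Delta(\lambda)+O_P(N^{-\gamma}),\tag{A2}$$
$$(1-g_0(\lambda))\,\Delta(\lambda)=\Pi(\lambda)+o_P(1).\tag{A3}$$

*Proof.* Choose an admissible $r'<r$. All functions involved are analytic for $|\lambda|>\Lambda_0$, including at infinity. By Cauchy's formula, a bound on the expected modulus at each point of the circle $|\lambda|=r'$ gives the same bound, up to a constant, for the supremum over $|\lambda|\ge r$. We use this for every application of Lemma 1.

*Step 1: column norms.* For a matrix $W$ put $[W]_\theta=(N^{-1}\sum_{x,y}|W(x,y)|^\theta)^{1/\theta}$. Minkowski's inequality gives $\kappa(Wq_y)\le[W]_\theta$.

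On $|\lambda|=r'$, the series (2) gives $|D_\lambda|\le D_{r'}$ and $|G_\lambda-D_\lambda|\le G_{r'}-D_{r'}$ entrywise. Hence $[G_\lambda-D_\lambda]_1\le g(r')\le C$.

The resolvent identity gives
$$G_\lambda-D_\lambda=\mu_\ell\mu_s\big[PR+\alpha\beta\,RAP(\lambda-\alpha\beta A)^{-1}\big]A .$$
Each term contains a factor $P$, with $[P]_2=L^{-1/2}$, and its other factors have bounded operator norm. Thus $[G_\lambda-D_\lambda]_2\le CL^{-1/2}$. Hölder's inequality now gives
$$[G_\lambda-D_\lambda]_\theta\le CL^{-\gamma},\qquad\gamma=1-1/\theta .\tag{A4}$$

Since $\int h_{r'}\,d\nu<1$, we can fix $\theta>1$ with $\int h_{r'}^\theta\,d\nu<1$. For some $\epsilon>0$ and all large $L$, both $[D_\lambda]_\theta$ and $[G_\lambda]_\theta$ are then at most $1-2\epsilon$. So Lemma 1 applies to both matrices.

In particular, part (c) with $\zeta_y=\varphi^Tq_y$ gives, for deterministic $\varphi$ and $b$,
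$$\big\|\varphi^T(Q-U)\operatorname{adj}(I-X)\,b\big\|_{L^\theta}\le CN^{-1/2}\|\varphi\|_2\|b\|_\theta .\tag{A5}$$
We shall also use $\|b\|_\theta\le N^{1/2-\gamma}\|b\|_2$.

*Step 2: the mean-field factor.* Put $b=G_\lambda\mathbf 1/N$, so that $G_\lambda Q=X+b\mathbf 1^T$. The identity $\operatorname{adj}(I-X)=\Delta I+X\operatorname{adj}(I-X)$ gives
$$\det(I-G_\lambda Q)=\Delta-\mathbf 1^T\operatorname{adj}(I-X)b=(1-g)\Delta-\mathbf 1^TX\operatorname{adj}(I-X)b .$$
Apply Eq. (A5) with $\varphi=G_\lambda^T\mathbf 1$. Since $\|G_\lambda\|\le C$, the last term is $O(N^{-\gamma})$ in $L^\theta$. This proves Eq. (A2).

The same argument applies to $D_\lambda$. Lemma 1(b) and Eq. (A4) allow us to replace $\det(I-D_\lambda(Q-U))$ by $\Delta$. Therefore
$$\det(I-D_\lambda Q)=(1-g_0)\Delta+o_P(1).$$

*Step 3: the cycles.* Expanding the determinant over permutations gives
$$\det(I-D_\lambda Q)=\sum_{\mathcal F}\prod_{\omega\in\mathcal F}(-w_\lambda(\omega)),$$
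where $\mathcal F$ runs over families of vertex-disjoint cycles. The expansion of $\Pi$ is the same sum over all families of distinct cycles.

Let $Z=\sum_\omega w_r(\omega)$, and let $Z_{>n}$ be the part of this sum from cycles longer than $n$. Counting cycles gives
$$\mathbb E\sum_{|\omega|=k}w_r(\omega)\le\frac{g_0(r)^k}{k}.\tag{A6}$$
Since $\lim g_0(r)<1$, we have $Z=O_P(1)$, and $\mathbb EZ_{>n}\to0$ as $n\to\infty$, uniformly in large $L$.

Two distinct intersecting cycles together have more links than vertices. For fixed $n$, the expected number of such pairs with both lengths at most $n$ is therefore $O(1/N)$. When there is no such pair,
$$\sup_{|\lambda|\ge r}\big|\Pi(\lambda)-\det(I-D_\lambda Q)\big|\le e^Z\sum_{\omega\ne\omega',\ \omega\cap\omega'\ne\emptyset}w_r(\omega)w_r(\omega')\le2Ze^ZZ_{>n}.$$
Letting $L\to\infty$ and then $n\to\infty$ proves Eq. (A3). ∎

### 3. The leading eigenvalue

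Let $r$ be admissible, let $r_1>r$, and work on the event $\{\Gamma\le r\}$. There $w_r(\omega)\le1$ for every cycle. For $|\lambda|\ge r_1$ we have $|w_\lambda(\omega)|\le(r/r_1)\,w_r(\omega)$, and hence
$$|\Pi(\lambda)|\ge\exp\left[-\frac{Z}{1-r/r_1}\right].$$
Since $|1-g_0|\le2$, Lemma 2 gives, uniformly in $|\lambda|\ge r_1$,
$$\frac1\Delta=O_P(1),\qquad\frac{\det(I-G_\lambda Q)}{\Delta}=1-g+O_P(N^{-\gamma}).\tag{A7}$$

Combine this with Eqs. (3) and (5), and apply Rouché's theorem in the variable $1/\lambda$. On $\{\Gamma\le r\}$, apart from an event of vanishing probability, the following hold.

- **(E1)** If $r_1>\bar\lambda$, then $T$ has no eigenvalue in $|\lambda|\ge r_1$.
- **(E2)** If $r_1<\bar\lambda$, then $T$ has exactly one eigenvalue there. It is $\Lambda$, and $\Lambda=\bar\Lambda+O_P(N^{-\gamma})$.

*Proof of Theorem 2(i).* Apply (E1) with $r=\bar\lambda+j\epsilon$ and $r_1=r+\epsilon$, for $j=1,2,\dots$ until $r$ exceeds $e^{V_0}$. With high probability this gives $\Lambda\le\max(\bar\lambda,\Gamma)+2\epsilon$.

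For the lower bound, recall that $\Lambda\ge\max(\Gamma,\Lambda_0)$. This is enough in the condensed case. Otherwise $r=\bar\lambda-\epsilon$ is admissible for small $\epsilon$. Either $\Gamma>r$, in which case $\Lambda>r$, or (E2) applies with $r<r_1<\bar\lambda$. So $\Lambda\ge\bar\lambda-\epsilon$ with high probability.

*Proof of Theorem 2(ii).* Return to the ensemble of Section II. Take an admissible $\lambda$ such that $\mathbb P[\prod_{i\le k}h_\lambda(a_i)=s^k]=0$ for every $k$. This excludes only countably many values, because $h_\lambda$ is strictly decreasing in $\lambda$. The event $\Gamma\le\lambda$ says that no cycle has $w_\lambda(\omega)>1$.

For fixed $k\ge2$, the number of possible cycles of length $k$ with $w_\lambda>1$ is
$$\frac{N^k}{k}\Big(\mathbb P\Big[\prod_{i\le k}h_\lambda(a_i)>s^k\Big]+o(1)\Big).$$
Each is present with probability $(s/(N-1))^k$. Disjoint cycles are present independently. Tuples of distinct cycles that intersect contribute $O(1/N)$ to any factorial moment.

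Hence the number of present cycles with length at most $n$ and weight above one is asymptotically Poisson. Its mean is the sum in Eq. (7), truncated at $k=n$. By Eq. (A6) and Markov's inequality, the probability of a longer such cycle tends to zero as $n\to\infty$, uniformly in large $L$. Therefore
$$\mathbb P(\Gamma\le\lambda)\to F(\lambda).\tag{A8}$$

The function $F$ is right-continuous by monotone convergence, so part (i) gives the stated law. By Markov's inequality, the $k$th term of the sum in Eq. (7) is at most $(\int h_\lambda\,d\nu)^k/k$. Equation (6) then gives $F(\bar\lambda)>0$.

*Proof of Theorem 2(iii).* All the probabilities in Eq. (7) vanish if $h_\lambda(a_*)\le s$. They are all positive if $h_\lambda(a_*)>s$. Thus $F(\lambda)=1$ exactly when $\lambda\ge\alpha(\beta+\mu_\ell/s)a_*$. At $\lambda=\bar\lambda$ this condition reads $s\ge s_c$. ∎

### 4. The resolvent and the dynamics

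Let $\lambda_0<r<r_1<\bar\lambda$ with $r$ admissible, and work on $\{\Gamma\le r\}$. Put $v_0=\mu_\ell A\mathbf 1/N$ and
$$\tilde R=\big[\lambda-B-\mu_\ell A(Q-U)M_s\big]^{-1}.$$
The Woodbury identity gives
$$\tilde R=R+\Delta^{-1}\mu_\ell\,RA(Q-U)\operatorname{adj}(I-X)\,M_sR .$$
By Eqs. (A5) and (A7), for deterministic $\varphi$ and $v$, uniformly in $|\lambda|\ge r_1$,
$$\varphi^T\tilde Rv=\varphi^TRv+O_P\Big(N^{-1/2}\|\varphi\|_2\sup_{|\lambda|=r'}\|M_sRv\|_\theta\Big).\tag{A9}$$

Restoring the rank-one term $v_0\mathbf 1^T$ gives
$$f^T(\lambda-T)^{-1}p_0=f^T\tilde Rp_0+\frac{(f^T\tilde Rv_0)(\mathbf 1^T\tilde Rp_0)}{1-\mathbf 1^T\tilde Rv_0}.\tag{A10}$$
The same formula holds for $\bar T$ with $R$ in place of $\tilde R$, and $\mathbf 1^TRv_0=g$.

Let $\mathcal C_1$ be the circle $|\lambda|=r_1$, and let $\mathcal C_2$ be a small circle around $\bar\lambda$, outside $\mathcal C_1$. By Eq. (5), $|1-g|\ge c$ on both. By (E2),
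$$\frac{f^TT^tp_0}{\Lambda^t}=\oint_{\mathcal C_2}f^T(\lambda-T)^{-1}p_0\,\frac{d\lambda}{2\pi i}+\oint_{\mathcal C_1}\Big(\frac\lambda\Lambda\Big)^tf^T(\lambda-T)^{-1}p_0\,\frac{d\lambda}{2\pi i},\tag{A11}$$
and likewise for $\bar T$ and $\bar\Lambda$.

*Proof of Theorem 3.* For $\varphi\in\{f,\mathbf 1\}$ and $v\in\{p_0,v_0\}$, we have $\|\varphi\|_2\le\sqrt N$ and $\|v\|_2\le C/\sqrt N$. The main term in Eq. (A9) is then bounded, and the error is $O_P(N^{-\gamma})$. By Eq. (A10), the quenched and mean-field resolvent elements differ by $O_P(N^{-\gamma})$ on both contours.

On $\mathcal C_1$ we also have $\sup_t|(\lambda/\Lambda)^t-(\lambda/\bar\Lambda)^t|\le C|\Lambda-\bar\Lambda|$. Equation (A11) therefore gives
$$\sup_t\big|\Lambda^{-t}f^TT^tp_0-\bar\Lambda^{-t}f^T\bar T^tp_0\big|=O_P(N^{-\gamma}),$$
and the same holds with $\mathbf 1$ in place of $f$.

It remains to bound the normalization $\bar\Lambda^{-t}\mathbf 1^T\bar T^tp_0$ from below. Its $\mathcal C_2$ term is
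$$\frac{\mathbf 1^T(\bar\Lambda-B)^{-1}p_0}{|g'(\bar\Lambda)|}\ge\frac{1}{\bar\Lambda\,|g'(\bar\Lambda)|}\ge c,$$
and its $\mathcal C_1$ term is $O((r_1/\bar\Lambda)^t)$. For bounded $t$, the normalization is at least $e^{-2V_0t}$. It is therefore bounded below uniformly in $t$, and taking ratios proves the estimate.

Finally, if $s>s_c$, choose an admissible $r<\bar\lambda$ with $h_r(a_*)<s$. Equation (A8) gives $\mathbb P(\Gamma\le r)\to1$. ∎

*Proof of Theorem 1.* Here $\Lambda=\bar\Lambda=1$ and $\Lambda_0=\beta$. Every cycle has $\lambda_\omega=\alpha(\beta+\mu_\ell/s)\le\alpha$. Thus $\Gamma\le r$ always holds for an admissible $r\in(\alpha,1)$.

Take $p_0=\delta_{x_0}$ and $f=d(\cdot,x_0)-L/2$. Then
$$\|f\|_2=\tfrac12\sqrt{NL},\qquad f^TRv_0=0,\qquad \|M_sRp_0\|_\theta\le\|M_sRp_0\|_1\le\frac1{|\lambda|-\beta}.$$
Equation (A9) gives $f^T\tilde Rp_0=f^TRp_0+O_P(\sqrt L)$. It also gives $f^T\tilde Rv_0=o_P(1)$, $\mathbf 1^T\tilde Rp_0=O_P(1)$ and $\mathbf 1^T\tilde Rv_0=g+o_P(1)$.

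By Eq. (A10), the two resolvent elements differ by $O_P(\sqrt L)$ on both contours. Equation (A11) transfers this bound to $\rho(t)-\bar\rho(t)$, uniformly in $t$. ∎

### 5. Proof of Theorem 4

By the bounded-differences inequality, the set $\mathcal B=\{x:|A(x)-1|>\epsilon\}$ has at most $Ne^{-cL}$ elements, with $c=c(\epsilon)>0$. So $\nu=\delta_1$, and Eq. (9) with Theorem 2 gives $\Lambda\to\bar\lambda\ge1$ in probability.

Put $y=M_sp$ and $z=Qy$. Thus $z$ is the distribution of long-range mutants, and
$$\Lambda p=A(\beta y+\mu_\ell z).\tag{A12}$$
The main task is to show that $z(\mathcal B)\to0$.

*Step 1: $\Lambda-\alpha\beta\max A\ge c$.* We have $\Lambda_0=\beta\max_v(v^TM_sv)/(v^TA^{-1}v)$. Let $x^*$ maximize $A$, and take
$$v(x)^2=\delta^{d(x,x^*)}(1-\delta)^{L-d(x,x^*)}.$$
Then $v^TPv=2\sqrt{\delta(1-\delta)}$. The Lipschitz condition gives $v^TA^{-1}v\le e^{C\delta}/\max A$. Therefore
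$$\Lambda\ge\Lambda_0\ge\beta e^{-C\delta}\Big(\alpha+2\mu_s\sqrt{\delta(1-\delta)}\Big)\max A,$$
and a small fixed $\delta$ proves the claim.

Combining Eq. (A12) with $y=\alpha p+\mu_sPp$ gives
$$y=D_\Lambda Qy+\mu_s\Lambda(\Lambda-\alpha\beta A)^{-1}Pp\le D_\Lambda Qy+CPp .\tag{A13}$$
The entries of $D_\Lambda$ are bounded by a constant $C\ge1$. Since $h_1(1)<1$, for small $\epsilon$ they are at most some $\tau<1$ outside $\mathcal B$, with high probability.

*Step 2: links rarely reach $\mathcal B$.* There is a constant $m$ such that, for every fixed $n$, the following hold with high probability.

- Every walk along $n$ links enters $\mathcal B$ at most $m$ times.
- Every genotype has at most $m$ neighbors from which a walk of between 1 and $n$ links ends in $\mathcal B$.

To see this, take a genotype and its $L$ neighbors as roots, and reveal their links breadth-first to depth $n$. At most $C_nL$ links are revealed. Call a link special if its target is in $\mathcal B$, is a root, or has already been found.

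Given the past, a link is special with probability at most $e^{-c'L}$ for large $L$, where $c'>0$ does not depend on $n$. More than $m$ special links occur with probability at most $(C_nLe^{-c'L})^{m+1}$. This is $o(1/N)$ once $(m+1)c'>\ln2$, so with high probability it happens for no choice of the central genotype.

A root whose search tree produces no special link cannot reach $\mathcal B$ by a walk of between 1 and $n$ links. This proves the second statement. For the first, every entry into $\mathcal B$ uses a special link. No such link is used twice unless a cycle of length at most $n$ meets $\mathcal B$, which has probability at most $C_ne^{-cL}$.

*Step 3: conclusion.* Iterate Eq. (A13) $n$ times and use Step 2:
$$z(\mathcal B)\le\mathbf 1^T(D_\Lambda Q)^ny+C_n\sum_{j=1}^n\mathbf 1_{\mathcal B}^TQ^jPp\le C^m\tau^{\,n-m}+\frac{C_n\,nm}{L}.$$
Letting $L\to\infty$ and then $n\to\infty$ gives $z(\mathcal B)=o_P(1)$.

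Now test Eq. (A12) against $\chi(A)$, for a continuous function $\chi$. A point mutation changes $A$ by $O(1/L)$, so
$$\sum_x\big(\Lambda-\beta A(x)\big)\chi(A(x))\,p(x)=\mu_\ell\,\chi(1)+o_P(1).$$
Every limit point $\varpi$ of the law of $A$ therefore satisfies $(\bar\lambda-\beta a)\,\varpi(da)=\mu_\ell\,\delta_1$. The only probability measure with this property is (10). For $\bar p$, the vector $z$ is uniform, and the same conclusion follows at once. ∎

### 6. The value of $\lambda_0$ on the rough landscape

Let $\lambda_1$ solve $\beta\mu_s\phi(\lambda_1)=1$. By Eq. (11), $\psi$ is an approximate eigenvector of $B$ at $\lambda_1$. Since $B=A^{1/2}SA^{-1/2}$ with $S$ symmetric, $\Lambda_0\ge\lambda_1-o_P(1)$.

For the reverse bound, fix $\lambda>\lambda_1$ and put $\Psi=\operatorname{diag}\psi$. The inequality $\lambda>\Lambda_0$ holds exactly when $\lambda A^{-1}-\beta M_s=\Psi^{-1}-\beta\mu_sP$ is positive definite. It is therefore enough to show that the top eigenvalue of $\Psi^{1/2}P\Psi^{1/2}$ is at most $\phi+o_P(1)$.

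Let $\Theta$ be the spectral projection of $P$ onto eigenvalues greater than $\epsilon$. Since $P\preceq\Theta+\epsilon I$, that top eigenvalue is at most $\|\Theta\Psi\Theta\|+C\epsilon$.

The eigenvalues of $P$ are $1-2k/L$, with multiplicities $\binom Lk$, and its eigenvectors can be taken with entries $\pm N^{-1/2}$. So $\Theta$ has a constant diagonal, which is at most $e^{-\epsilon^2L/2}$. Write
$$\Theta\Psi\Theta-\phi\Theta=\sum_xY_x,\qquad Y_x=(\psi(x)-\phi)\,\Theta e_xe_x^T\Theta .$$

We use the matrix Hoeffding inequality [13, Theorem 1.3]. If the $Y_x$ are independent, centered, symmetric $N\times N$ matrices with $Y_x^2\preceq H_x^2$ for deterministic symmetric $H_x$, then
$$\mathbb P\Big[\lambda_{\max}\Big(\sum_xY_x\Big)\ge t\Big]\le N\exp\left(-\frac{t^2}{8\,\|\sum_xH_x^2\|}\right).$$
With $H_x=C\,\Theta e_xe_x^T\Theta$, we have $\|\sum_xH_x^2\|\le C^2e^{-\epsilon^2L/2}$. The probability therefore tends to zero for every $t>0$, and $\|\Theta\Psi\Theta\|\le\phi+o_P(1)$. Letting $\epsilon\downarrow0$ proves $\lambda_0=\lambda_1$. ∎
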